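\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Iacc}{I_{\mathrm{acc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Proof of Levitin's conjecture on accessible information for weakly overlapping pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi_1,\dots,\psi_d$ be pure quantum states. Levitin conjectured that the accessible information of $d$ states in dimension $d$ is attained by a von Neumann measurement, and Shor found a counterexample. We prove that the conjecture holds, with a unique optimal measurement, for every $d$ and every prior whenever
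\[
\max_i\sum_{j\ne i}|\langle\psi_i,\psi_j\rangle|\le \frac17 .
\]
For symmetric ensembles we show that the optimum is the square-root measurement. If the individual overlaps are small, this remains true with $1/7$ replaced by any number below $1$, and by no number above $1$. In particular, we obtain the accessible information of $M$ phase-shift keyed coherent states of amplitude $\alpha$, for all $M$ and $|\alpha|\sin(\pi/M)\ge1$. The proofs rest on a sharp entropy inequality, valid in all dimensions, which makes Holevo's first-order condition sufficient for global optimality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\psi_1,\dots,\psi_d$ be linearly independent unit vectors spanning a Hilbert space $\Hil$, sent with probabilities $\pi_i>0$. A measurement is a finite family of operators $M_y\ge0$ on $\Hil$ with $\sum_yM_y=I$. It produces the joint distribution $\pi_i\langle\psi_i,M_y\psi_i\rangle$, and the \emph{accessible information} $\Iacc$ is the supremum of the mutual information between $i$ and $y$ over all measurements. Logarithms are natural and inner products are antilinear in the first variable. We write $H$ for the Shannon entropy and $P_z=(|z_i|^2)_i$ for a unit vector $z\in\C^d$. Trivially
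\[
\Iacc\le H(\pi),
\]
and equality holds for orthonormal states.

Exact values of $\Iacc$ for non-orthogonal states are rare. Levitin \cite{Le95} studied two states and proposed the following, which we state for pure states.

\begin{conjecture}\label{conj}
The accessible information is attained by a von Neumann measurement, that is, by $M_k=|e_k\rangle\langle e_k|$ for an orthonormal basis $(e_k)$ of $\Hil$.
\end{conjecture}

This is true for $d=2$ \cite{Le95,Ke08}, and it has recently been proved for two mixed states in any dimension \cite{Jo26,Da26,WWHC26}. For $d=3$ it fails for Shor's lifted trines \cite{Sh00}. These belong to the family of ``quantum pyramids'', the equiprobable and equiangular ensembles, whose optimal measurements were predicted by Englert and \v{R}eh\'a\v{c}ek \cite{ER10}. Holevo and Utkin \cite{HU25} reduced that prediction to entropy inequalities and treated the acute pyramids. The flat pyramids led them to a conjecture on $\ell_p$ norms of zero-sum vectors \cite{HU26}, which was proved by Zhang \cite{Zh26} and by Arulandu \cite{Ar26}. The latter also settled the obtuse pyramids.

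All these proofs for pyramids use the full permutation symmetry: Lagrange multipliers force an optimizer to have at most three distinct coordinates, and a problem in one variable remains. Here we give a method that needs no symmetry. Let $G=(\langle\psi_i,\psi_j\rangle)$ be the Gram matrix. For a matrix $X$, let $|X|$ be the matrix of absolute values of its entries and $\|X\|$ its operator norm. Put
\[
\delta:=\bigl\|\,|G-I|\,\bigr\|\le\max_i\sum_{j\ne i}|G_{ij}|,\qquad \kappa:=\max_{i\ne j}|G_{ij}| .
\]
We call the ensemble \emph{symmetric} if $\pi$ is uniform and $G$ is invariant under a transitive permutation group whose invariant matrices commute with one another. The main example is $G_{xy}=\gamma(x-y)$ on a finite abelian group. For symmetric ensembles $\delta=\sum_{j\ne1}|G_{j1}|$. The \emph{square-root measurement} is the basis $e_k=\sum_j(G^{-1/2})_{jk}\psi_j$. We say that a basis is \emph{the unique optimal measurement} if it attains $\Iacc$ and every operator $M_y$ in every optimal measurement is a multiple of some $|e_k\rangle\langle e_k|$.

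\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item If $\delta\le1/7$, then for every prior $\pi$ some orthonormal basis is the unique optimal measurement. In particular, Conjecture~\ref{conj} holds.
\item Suppose that the ensemble is symmetric, and that either
\[
\delta\le\tfrac3{10}\ \text{ and }\ \delta\kappa\le\tfrac1{25},
\qquad\text{or}\qquad
\delta<1\ \text{ and }\ \kappa\le e^{-8/\sqrt{1-\delta}} .
\]
Then the square-root measurement is the unique optimal measurement, and
\[
\Iacc=\log d-H(P_g),\qquad g:=\text{the first column of }G^{1/2}.
\]
\item The threshold $1$ in \textup{(2)} is sharp. For all $\delta_0>1$ and $\kappa_0>0$, there is a symmetric ensemble with $\delta\le\delta_0$ and $\kappa\le\kappa_0$ for which the square-root measurement is not optimal.
\end{enumerate}
\end{theorem}

The flat pyramid of \cite{HU26,Zh26} has $\delta=1$, so it lies exactly on the boundary between (2) and (3) and is covered by neither. We do not claim that $1/7$ is the best constant in (1). The lifted trines show that it cannot be raised to $0.82$ \cite{Sh00,Ar26}.

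Hausladen and Wootters \cite{HW94} observed that the square-root measurement performs very well for equiprobable, nearly orthogonal states. For cyclically symmetric states it minimizes the error probability and satisfies the first-order condition for maximal information \cite{BKMH97,Hi25}. The difficulty is to pass from a first-order condition to a global maximum. The recent criterion of \cite{WWHC26} concerns states of full rank and does not apply to pure states. Our main tool makes this passage as follows.

Let $W=(w_{ik})$ be a complex $d\times d$ matrix with zero diagonal such that $B:=I+W$ is invertible. Denote the columns of $B=(b_{ik})$ by $b_k$, and set
\[
N_k:=\|b_k\|_2^2,\qquad p_{ik}:=|b_{ik}|^2/N_k .
\]
Define a matrix $\Lambda$ by $(\Lambda b_k)_i=-b_{ik}\log p_{ik}$, with $0\log0=0$. We call $W$ \emph{stationary} if $\Lambda$ is Hermitian, or equivalently if
\begin{equation}\label{eq:stat}
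\sum_i\overline{b_{ik}}\,b_{il}\log\frac{p_{ik}}{p_{il}}=0\qquad\text{for all }k<l .
\end{equation}
The \emph{matrix of an orthonormal basis} $(e_k)$ with $\langle\psi_k,e_k\rangle\ne0$ is given by
\[
w_{ik}=\frac{\sqrt{\pi_i}\,\langle\psi_i,e_k\rangle}{\sqrt{\pi_k}\,\langle\psi_k,e_k\rangle},\qquad i\ne k .
\]
In this case $p_{ik}$ is the posterior probability of the signal $i$ given the outcome $k$, and \eqref{eq:stat} is Holevo's necessary condition for optimality \cite{Ho73}.

\begin{theorem}\label{thm:entropy}
Let $W$ be stationary. Suppose that $\|\,|W|\,\|\le\theta$ and that every column of $W$ has Euclidean norm at most $\eps$, where
\begin{equation}\label{eq:hyp}
0<\eps\le\frac19,\qquad \theta+\min\Bigl\{\frac56,\ \frac4{\log(1/\eps)}\Bigr\}\le1 .
\end{equation}
Then, for every unit vector $z\in\C^d$,
\begin{equation}\label{eq:entropy}
H(P_z)\ge\langle z,\Lambda z\rangle,
\end{equation}
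with equality exactly when $z$ is a multiple of some $b_k$. If $W$ is the matrix of an orthonormal basis, then that basis is the unique optimal measurement.
\end{theorem}

Any $\theta<1$ is allowed once $\eps$ is small, and this is again sharp. For an acute pyramid, the matrix of the square-root measurement is stationary with $w_{ik}=\theta/(d-1)$, and this measurement is optimal only for $\theta\le1$ \cite{ER10,HU25}.

That inequalities of the form \eqref{eq:entropy} characterize optimal measurements is Holevo's criterion \cite{Ho22,HU25}. Our contribution is the proof of \eqref{eq:entropy}. For a vector $z$ without a dominant coordinate, we write the relevant Hermitian matrix, up to congruence and similarity, as a product of two matrices with positive real part. A dominant coordinate is removed by completing a square against relative entropy. Theorem~\ref{thm:main} (1) then follows by constructing a stationary basis with a fixed point argument, uniformly in the dimension and the prior.

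\subsection*{Coherent states and codes}
Let $|\alpha\rangle$ denote the coherent state of amplitude $\alpha\in\C$. Osaki suggested that, for large amplitudes, the minimax-error measurement on coherent signals also maximizes the information; see the account in \cite{Hi25}. For phase-shift keying this is the square-root measurement, and we confirm the suggestion in an explicit range.

\begin{corollary}\label{cor:psk}
Let $M\ge2$, $\omega=e^{2\pi i/M}$ and $|\alpha|\sin(\pi/M)\ge1$. For the equiprobable states $|\alpha\omega^j\rangle$, $0\le j<M$, the square-root measurement is the unique optimal measurement, and
\[
\Iacc=\log M+\sum_{j=0}^{M-1}|g_j|^2\log|g_j|^2,\qquad
g_j=\frac1{\sqrt M}\sum_{m=0}^{M-1}\omega^{jm}\Bigl(e^{-|\alpha|^2}\!\!\sum_{n\equiv m\ (\mathrm{mod}\ M)}\frac{|\alpha|^{2n}}{n!}\Bigr)^{1/2}.
\]
\end{corollary}

Theorem~\ref{thm:main} (1) applies, with any prior, to any finite set of coherent states on a square lattice of spacing at least $2.6$, because $(\sum_{n\in\mathbb Z}e^{-3.38n^2})^2-1<1/7$. Next, a binary linear code $C$ sent with two pure states of overlap $\gamma\in(0,1)$ gives a symmetric ensemble with $\delta=\sum_{0\ne c\in C}\gamma^{|c|}$, where $|c|$ is the Hamming weight. For a uniformly random $k\times n$ generator matrix, the mean of this sum is at most $2^k((1+\gamma)/2)^n$. So at any fixed rate below $1-\log_2(1+\gamma)$, the square-root measurement is exactly information-optimal with probability tending to one.

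\subsection*{Entanglement cost}
Set $\Gamma_{ij}=\sqrt{\pi_i\pi_j}\,G_{ij}$ and consider the maximally correlated state $\rho=\sum_{i,j}\Gamma_{ij}|ii\rangle\langle jj|$. Its entanglement of formation is the convex roof $\Phi(\Gamma)=H(\pi)-\Iacc$ of Section~\ref{sec:entropy}, studied earlier in \cite{BNU96}. For such states it equals the entanglement cost \cite{HSS03,WY16}. Thus, under the hypotheses of Theorem~\ref{thm:main} (2), the entanglement cost of $\rho$ is $H(P_g)$.

\subsection*{Log-Sobolev inequalities with prescribed optimizers}
Let $g$ be a function on a finite abelian group with $g(0)=1$, $g(-x)=\overline{g(x)}$ and $\sum_{x\ne0}|g(x)|\le1/9$. Take $b_{xy}=g(x-y)$. Then $\Lambda$ is a Fourier multiplier with real symbol, so Theorem~\ref{thm:entropy} applies. It gives a sharp inequality of log-Sobolev type whose optimizers are exactly the multiples of the translates of $g$. The inequalities in \cite{HU25,Ar26} correspond to functions $g$ that are constant off the origin.

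\subsection*{Organization}
Section~\ref{sec:entropy} proves Theorem~\ref{thm:entropy}. Parts (1) and (2) of the main theorem are proved in Sections~\ref{sec:general} and~\ref{sec:symmetric}. Section~\ref{sec:threshold} proves part (3) and shows that the absolute values in the definition of $\delta$ cannot be dropped in part (2).

\section{Proof of the entropy inequality}\label{sec:entropy}

We first recall the link between measurements and \eqref{eq:entropy}. Define the invertible map $V:\Hil\to\C^d$ by $(Vf)_i=\sqrt{\pi_i}\langle\psi_i,f\rangle$, so that $VV^*=\Gamma$. For $z\in\C^d$ and a positive semidefinite matrix $X$, put
\[
h(z):=\sum_i|z_i|^2\log\frac{\|z\|_2^2}{|z_i|^2},\qquad
\Phi(X):=\inf\Bigl\{\sum_yh(z_y):\ \sum_yz_yz_y^*=X\Bigr\}.
\]
Measurements of the form $M_y=|f_y\rangle\langle f_y|$ correspond, through $z_y=Vf_y$, to the decompositions $\Gamma=\sum_yz_yz_y^*$. The mutual information of such a measurement is $H(\pi)-\sum_yh(z_y)$. Splitting the $M_y$ into rank-one operators never decreases the information, so $\Iacc=H(\pi)-\Phi(\Gamma)$.

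The following lemma is Holevo's criterion \cite{Ho22,HU25} in our coordinates. We include its short proof.

\begin{lemma}\label{lem:criterion}
An orthonormal basis $(e_k)$ with stationary matrix $W$ is optimal if and only if \eqref{eq:entropy} holds for all unit vectors $z$. If, moreover, equality holds only at multiples of the $b_k$, then it is the unique optimal measurement.
\end{lemma}

\begin{proof}
The vector $Ve_k$ is a multiple of $b_k$, and $h(b_k)=\langle b_k,\Lambda b_k\rangle$. Hence $\sum_kh(Ve_k)=\Tr\Lambda\Gamma$. If \eqref{eq:entropy} holds, then $\sum_yh(z_y)\ge\Tr\Lambda\Gamma$ for every decomposition of $\Gamma$, so the basis is optimal. Under the extra assumption, every vector $f_y$ in an optimal rank-one measurement is a multiple of some $e_k$. An operator $M_y$ of rank at least two can be split using any direction in its range, so it cannot occur in an optimal measurement.

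Conversely, $\Phi$ is finite, convex and positively homogeneous on the positive semidefinite cone, and $\Gamma$ is an interior point. So there is a Hermitian $\Lambda'$ with $\Tr\Lambda'X\le\Phi(X)$ for all $X\ge0$, with equality at $\Gamma$. In particular $h(z)\ge\langle z,\Lambda'z\rangle$. If the basis is optimal, equality holds at each $b_k$. Since $\partial h/\partial\overline{z_i}=z_i\log(\|z\|_2^2/|z_i|^2)$, differentiating there gives $\Lambda'b_k=\Lambda b_k$. Thus $\Lambda'=\Lambda$.
\end{proof}

For the rest of this section, $W$ satisfies the assumptions of Theorem~\ref{thm:entropy}. The next lemma handles vectors without a dominant coordinate.

\begin{lemma}\label{lem:gap}
Let $a\in[0,\infty)^d$ satisfy
\[
\textup{(i)}\ \ \|a\|_2\le1\ \text{ and }\ \|a\|_\infty\le0.72,\qquad\text{or}\qquad\textup{(ii)}\ \ \|a\|_2\le0.917 .
\]
Then every nonzero $y\in\C^d$ supported in $\{i:a_i>0\}$ satisfies
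\[
\sum_{i:\,a_i>0}|y_i|^2\log a_i^{-2}>\langle y,\Lambda y\rangle .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: enlarging $a$.} Increasing the entries of $a$ only decreases the left side. Let $a^{(0)}$ be obtained from $a$ by replacing its zero entries with a very small positive number, and define
\[
a^{(n+1)}_i:=\max\Bigl\{a^{(0)}_i,\ \max_k|w_{ik}|a^{(n)}_k\Bigr\}.
\]
This sequence increases, its $\ell_\infty$ norm is constant, and $\|a^{(n+1)}\|_2^2\le\|a^{(0)}\|_2^2+\eps^2\|a^{(n)}\|_2^2$. We replace $a$ by the limit. Then all $a_i$ are positive and
\begin{equation}\label{eq:harnack}
a_i\ge|w_{ik}|a_k\qquad\text{for all }i,k .
\end{equation}
Put $\alpha:=\sqrt{1+\eps^2}\,a$. Since $(1+\eps^2)/(1-\eps^2)\le1.025$, we have $\|\alpha\|_2<r$, where
\[
r:=1.013\ \text{ in case (i)},\qquad r:=0.929\ \text{ in case (ii)}.
\]
In case (i) we also have $\|\alpha\|_\infty<0.725$. It suffices to prove that the Hermitian matrix
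\[
T:=\diag(\log a_i^{-2})-\Lambda
\]
is positive definite.

Set $t_k:=\log(1/\alpha_k)>0$ and $\sigma_k:=(r^2-\alpha_k^2)^{1/2}$. We shall use the bounds
\begin{equation}\label{eq:numbers}
\frac{r\sigma_k}{t_k}\le\frac94,\qquad \frac r{t_k}\le13,\qquad r\sigma_k\le1.03 .
\end{equation}
The last two follow directly from the bounds on $\alpha$. For the first one in case (i), note that $(r^2-e^{-2t})/t^2$ decreases in $t>0$ because $r>1$. Evaluating at $\alpha_k=0.725$ gives $r\sigma_k/t_k<2.23$. In case (ii),
\[
\sigma_k^2\le2r^2\log(r/\alpha_k),\qquad t_k^2\ge4\log(1/r)\log(r/\alpha_k),
\]
so $r\sigma_k/t_k\le r^2/\sqrt{2\log(1/r)}<2.249$.

\emph{Step 2: a factorization.} By the definition of $\Lambda$,
\[
(Tb_k)_i=2b_{ik}\log\frac{|b_{ik}|}{\sqrt{N_k}\,a_i}.
\]
Let $\tau_k:=-\log(\sqrt{N_k}\,a_k)$. As $N_k\le1+\eps^2$, we have $\tau_k\ge t_k>0$. With $D:=\diag(\tau_k)$ we obtain
\begin{equation}\label{eq:factor}
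TB=2(I+K)D,\qquad K_{ik}:=\frac{w_{ik}}{\tau_k}\log\frac{|w_{ik}|}{\sqrt{N_k}\,a_i},
\end{equation}
where $K_{ik}=0$ if $w_{ik}=0$. The logarithm in $K_{ik}$ is at most $\tau_k$ by \eqref{eq:harnack}. Its negative equals $\tau_k+\log(N_ka_ia_k/|w_{ik}|)$. Therefore
\[
|K_{ik}|\le|w_{ik}|+\frac{R_{ik}}{t_k},\qquad R_{ik}:=|w_{ik}|\log_+\frac{\alpha_i\alpha_k}{|w_{ik}|}.
\]
Let $\rho_k$ be the Euclidean norm of the $k$-th column of $R$. Estimating the second term in the Hilbert--Schmidt norm gives
\begin{equation}\label{eq:K}
\|K\|\le\theta+\Bigl(\sum_k\frac{\rho_k^2}{t_k^2}\Bigr)^{1/2}\le\theta+\max_k\frac{r\rho_k}{\alpha_kt_k}.
\end{equation}

\emph{Step 3: $\|K\|<1$.} For $s,v>0$ and $\lambda\ge1$, one has $s\log_+(v/s)\le(\lambda-1)s+e^{-\lambda}v$. Put $v_k:=\alpha_k\sigma_k<1$. Since $R_{kk}=0$ and $\sum_{i\ne k}\alpha_i^2\le\sigma_k^2$, it follows that
\begin{equation}\label{eq:rho}
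\rho_k\le(\lambda-1)\eps+e^{-\lambda}v_k,\qquad\lambda\ge1 .
\end{equation}
The choice $\lambda=1$ gives $\rho_k\le v_k/e$. So by \eqref{eq:numbers} the maximum in \eqref{eq:K} is at most $9/(4e)<5/6$.

For a second estimate, let $\lambda_k:=\log(v_k/\eps)$. If $\lambda_k\ge1$, then \eqref{eq:rho} gives $\lambda_k\rho_k\le\lambda_k^2e^{-\lambda_k}v_k\le4e^{-2}v_k$. If $\lambda_k<1$, then $\lambda_k\rho_k\le v_k/e\le4e^{-2}v_k$ as well. Using $\sigma\log(1/\sigma)\le1/e$, we get
\[
\rho_k\log\frac1\eps=\lambda_k\rho_k+\rho_k\log\frac1{v_k}
\le\frac{4v_k}{e^2}+\frac{v_k}e\Bigl(t_k+\log\frac1{\sigma_k}\Bigr)
\le\alpha_k\Bigl(\frac{4\sigma_k+1}{e^2}+\frac{\sigma_kt_k}e\Bigr).
\]
By \eqref{eq:numbers},
\[
\frac{r\rho_k}{\alpha_kt_k}\log\frac1\eps\le\frac{22}{e^2}+\frac{1.03}e<4 .
\]
The two estimates and \eqref{eq:hyp} show that $\|K\|<1$.

\emph{Step 4: positivity.} By \eqref{eq:factor}, the Hermitian matrix $D^{-1/2}B^*TBD^{-1/2}$ is similar to $2B^*(I+K)$. So the eigenvalues of $B^*(I+K)$ are real, and it remains to see that they are positive. Let $B^*(I+K)x=\mu x$ with $x\ne0$, and put $\xi:=(I+K)x\ne0$. Since $\|W\|<1$ and $\|K\|<1$,
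\[
0<\re\langle\xi,B^*\xi\rangle=\mu\re\langle\xi,x\rangle,\qquad \re\langle\xi,x\rangle>0 .
\]
Hence $\mu>0$, and $T$ is positive definite.
\end{proof}

To remove a dominant coordinate we need an inequality in one variable.

\begin{lemma}\label{lem:scalar}
For all $t>0$,
\[
2\log^2t\le(2\log t-1+t^{-2})\log(1+2t).
\]
\end{lemma}

\begin{proof}
The first factor on the right is nonnegative. Let $t=e^{-s}$ with $s\ge0$. Since $\log(1+2t)\ge2t/(1+t)$, it is enough to show that
\[
s^2(1+e^s)\le e^{2s}-1-2s .
\]
The coefficients of $s^2$ agree, and for $n\ge3$ the coefficients of $s^n/n!$ are $n(n-1)\le2^n$.

Now let $t=e^s$ with $s\ge0$. By concavity, $\log x\ge x/3$ on $[2,3]$, so $\log(1+2t)\ge s+(2+e^{-s})/3$. It is therefore enough to show that
\[
3s(1-e^{-2s})\le(2+e^{-s})(2s-1+e^{-2s}).
\]
After multiplication by $e^{3s}$, this reads
\[
(s-2)e^{3s}+(2s-1)e^{2s}+(3s+2)e^s+1\ge0 .
\]
The constant term vanishes. For $n\ge1$ the coefficient of $s^n/n!$ is $(n-6)3^{n-1}+(n-1)2^n+3n+2$. This equals $0,0,0,8,64$ for $n=1,\dots,5$ and is positive for $n\ge6$.
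\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Equality holds at the multiples of the $b_k$ by the definition of $\Lambda$. Let $z$ be any other unit vector. If $\|z\|_\infty\le0.72$, then Lemma~\ref{lem:gap} (i), with $a_i=|z_i|$ and $y=z$, gives strict inequality in \eqref{eq:entropy}.

Assume now that $|z_k|>0.72$ for some $k$. Put $\beta:=b_k/\sqrt{N_k}$ and $p_i:=|\beta_i|^2$, and write
\[
z=u\beta+y,\qquad u\in\C,\quad y_k=0,\quad y\ne0 .
\]
Let $q$ be a probability vector with positive entries, and let $T:=\diag(-\log q_i)-\Lambda$. Then $T$ is Hermitian and $(T\beta)_i=\beta_i\log(p_i/q_i)$. Since $\sum_i(q_i-p_i)=0$,
\[
\langle z,Tz\rangle=\sum_i\Bigl[|u|^2\Bigl(p_i\log\frac{p_i}{q_i}-p_i+q_i\Bigr)+2\re(\overline{u\beta_i}\,y_i)\log\frac{p_i}{q_i}\Bigr]+\langle y,Ty\rangle .
\]
Fix $i$ with $p_i>0$ and let $t=\sqrt{p_i/q_i}$. The $i$-th bracket is at least
\[
|u\beta_i|^2(2\log t-1+t^{-2})-4|u\beta_i|\,|y_i|\,|\log t|\ \ge\ -2|y_i|^2\log(1+2t),
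\]
where the inequality is the discriminant condition of Lemma~\ref{lem:scalar}. If $p_i=0$, the bracket is nonnegative. Consequently
\[
\langle z,Tz\rangle\ge\sum_i|y_i|^2\log\bigl(\sqrt{q_i}+2\sqrt{p_i}\bigr)^{-2}-\langle y,\Lambda y\rangle .
\]
Define $a_i:=|z_i|+2|\beta_i|$ for $i\ne k$, and $a_k:=0$. The vector $y$ is supported in $\{i:a_i>0\}$. Letting $q\to P_z$, we obtain
\[
H(P_z)-\langle z,\Lambda z\rangle\ge\sum_{i:\,a_i>0}|y_i|^2\log a_i^{-2}-\langle y,\Lambda y\rangle .
\]
Since $\|a\|_2\le\sqrt{1-0.72^2}+2/9<0.917$, the right side is positive by Lemma~\ref{lem:gap} (ii). This proves \eqref{eq:entropy} together with its equality cases. The last assertion follows from Lemma~\ref{lem:criterion}.
\end{proof}

\section{Proof of the main theorem: arbitrary priors}\label{sec:general}

Assume that $\delta\le1/7$. We look for a stationary matrix $W$ and numbers $c_k>0$ such that
\begin{equation}\label{eq:gram}
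\Gamma=B\diag(\pi_kc_k)B^* .
\end{equation}
Write $\eta(x):=x\log(1/|x|)$ for $x\in\C$, with $\eta(0)=0$. The diagonal part of \eqref{eq:gram} is
\begin{equation}\label{eq:diag}
c_k=1-\sum_ic_i\frac{\pi_i}{\pi_k}|w_{ki}|^2 .
\end{equation}
For a pair $k<l$, put $x:=w_{kl}$ and $y:=\overline{w_{lk}}$. The $(k,l)$ entry of \eqref{eq:gram} and the condition \eqref{eq:stat} take the form
\begin{equation}\label{eq:pair}
tx+(1-t)y=u,\qquad \eta(x)-\eta(y)=v,
\end{equation}
where
\[
t:=\frac{\pi_lc_l}{\pi_kc_k+\pi_lc_l},\qquad
u:=\frac{\Gamma_{kl}-\sum_i\pi_ic_iw_{ki}\overline{w_{li}}}{\pi_kc_k+\pi_lc_l},
\]
\[
v:=-\sum_i\overline{w_{ik}}\,w_{il}\log\frac{|w_{ik}|}{|w_{il}|}-\frac12\langle b_k,b_l\rangle\log\frac{N_l}{N_k}.
\]
All of these are continuous functions of $(W,c)$.

We next choose the set in which to solve these equations. The priors enter through the weights
\[
m_{kl}:=\sqrt{\pi_k/\pi_l}+\sqrt{\pi_l/\pi_k}\ge2 .
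\]
Expanding the product shows that
\begin{equation}\label{eq:weights}
m_{ki}m_{il}\ge m_{kl}+\frac{\pi_i}{\sqrt{\pi_k\pi_l}} .
\end{equation}
Let $O:=|G-I|$. The matrices $Y_0=0$, $Y_{n+1}=\frac87(O+Y_n^2)$ increase entrywise. Their norms stay below $2/9$, because $\frac87(\frac17+\frac4{81})<\frac29$. So they converge to a symmetric matrix $Y$ with nonnegative entries such that
\[
Y=\tfrac87(O+Y^2),\qquad\|Y\|\le\tfrac29 .
\]
Put $\mu_{kl}:=Y_{kl}/m_{kl}$, and consider the compact convex set
\[
\mathcal S:=\bigl\{(W,c):\ w_{kk}=0,\ \ |w_{kl}|\le\mu_{kl},\ \ \tfrac{19}{20}\le c_k\le1\ \text{ for all }k,l\bigr\}.
\]
On $\mathcal S$ we have $\|\,|W|\,\|\le\|Y\|/2\le1/9$. In particular, the columns of $W$ have norm at most $1/9$.

The first lemma bounds the right sides of \eqref{eq:pair}.

\begin{lemma}\label{lem:apriori}
Let $(W,c)\in\mathcal S$, $k<l$ and $\mu:=\mu_{kl}$. If $\mu=0$, then $x=y=u=v=0$. If $\mu>0$, then $L:=\log(1/\mu)-1$ satisfies $L>1$ and
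\[
|u|+|v|/L<\mu .
\]
\end{lemma}

\begin{proof}
Let $s:=\sum_i|w_{ik}||w_{il}|$. We have $\pi_kc_k+\pi_lc_l\ge\frac{19}{20}\sqrt{\pi_k\pi_l}\,m_{kl}$, so \eqref{eq:weights} gives
\[
m_{kl}(|u|+s)\le\frac{20}{19}\Bigl(O_{kl}+\sum_i\Bigl(\frac{\pi_i}{\sqrt{\pi_k\pi_l}}+m_{kl}\Bigr)\mu_{ki}\mu_{il}\Bigr)
\le\frac{20}{19}(O+Y^2)_{kl}=\frac{35}{38}Y_{kl}.
\]
Thus $|u|+s\le\frac{35}{38}\mu$ and $|\langle b_k,b_l\rangle|\le2\mu+s\le3\mu$. This settles the case $\mu=0$.

Let $\mu>0$. Then $\mu\le1/9$, so $L>1$. From $\log\xi\le L+\mu\xi$ for $\xi>0$, we deduce
\[
ab\,|\log(a/b)|\le Lab+\mu(a^2+b^2),\qquad a,b>0 .
\]
We apply this with $a=|w_{ik}|$ and $b=|w_{il}|$ and sum over $i$. Since also $|\log(N_l/N_k)|\le1/81$,
\[
|v|\le Ls+\frac{2\mu}{81}+\frac{3\mu}{162}=Ls+\frac{7\mu}{162}.
\]
Therefore $|u|+|v|/L\le(\frac{35}{38}+\frac7{162})\mu<\mu$.
\end{proof}

The second lemma solves the equations.

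\begin{lemma}\label{lem:fixed}
Some $(W,c)\in\mathcal S$ satisfies \eqref{eq:diag} for all $k$ and \eqref{eq:pair} for all $k<l$.
\end{lemma}

\begin{proof}
Pairs with $\mu_{kl}=0$ satisfy \eqref{eq:pair} throughout $\mathcal S$. For any other pair, define
\[
f_1:=tx+(1-t)y-u,\qquad f_2:=\frac{\eta(x)-\eta(y)-v}L,
\]
\[
F_x:=f_1+(1-t)f_2,\qquad F_y:=f_1-tf_2 .
\]
Then \eqref{eq:pair} is equivalent to $F_x=F_y=0$. Write $\eta(x)=Lx+\zeta(x)$, where $\zeta(x):=x\log(e\mu/|x|)$. We have $|\zeta|\le\mu$ on the disk $\{|x|\le\mu\}$, and $\zeta(x)=x$ on its boundary. Substituting,
\[
F_x=x-u+\frac{1-t}L\bigl(\zeta(x)-\zeta(y)-v\bigr),\qquad
F_y=y-u+\frac tL\bigl(\zeta(y)-\zeta(x)+v\bigr).
\]
If $|x|=\mu$, then $\re\overline x(\zeta(x)-\zeta(y))\ge0$, and Lemma~\ref{lem:apriori} yields
\begin{equation}\label{eq:outward}
\re(\overline xF_x)\ge\mu\bigl(\mu-|u|-|v|/L\bigr)>0 .
\end{equation}
In the same way, $\re(\overline yF_y)>0$ if $|y|=\mu$.

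Define a continuous map on $\mathcal S$ as follows. For each such pair, replace $x$ and $y$ by the nearest points of the disk to $x-F_x$ and $y-F_y$. Replace $c_k$ by the right side of \eqref{eq:diag}. The new $c_k$ lies in $[19/20,1]$, because the sum in \eqref{eq:diag} is at most $\sum_iY_{ki}^2\le4/81<1/20$. So $\mathcal S$ is mapped into itself, and Brouwer's theorem gives a fixed point. At this point, $F_x\ne0$ would force $|x|=\mu$ and $F_x=-\lambda x$ with $\lambda>0$, contradicting \eqref{eq:outward}. Hence $F_x=0$, and likewise $F_y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Take $(W,c)$ from Lemma~\ref{lem:fixed} and set $e_k:=\sqrt{\pi_kc_k}\,V^{-1}b_k$. By \eqref{eq:gram} and $\Gamma=VV^*$, we have $\sum_k|e_k\rangle\langle e_k|=I$. These are $d$ vectors in dimension $d$, so they form an orthonormal basis. Its matrix is $W$, which is stationary. Theorem~\ref{thm:entropy} applies with $\theta=\eps=1/9$ and completes the proof.
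\end{proof}

The proof also identifies the optimal basis. Up to phases, it is the only one whose matrix satisfies \eqref{eq:stat} and $\|\,|W|\,\|\le1/9$.

\section{Proof of the main theorem: symmetric ensembles}\label{sec:symmetric}

For symmetric ensembles no fixed point argument is needed. The square-root measurement satisfies $\langle\psi_i,e_k\rangle=(G^{1/2})_{ik}$. All diagonal entries of $G^{1/2}$ are equal to $g_1>0$, so $B=G^{1/2}/g_1$, and all the $N_k$ are equal. The matrices $B$ and $\Lambda B=(-b_{ik}\log p_{ik})$ are Hermitian and invariant under the group. Hence they commute, and $\Lambda$ is Hermitian. Thus $W=B-I$ is stationary, as is known in the cyclic case \cite{BKMH97,Hi25}.

It remains to estimate $W$.

\begin{lemma}\label{lem:root}
Let the ensemble be symmetric with $\delta<1$, and put $S:=\delta\kappa/(1+\sqrt{1-\delta})^2$. Then
\[
\|\,|W|\,\|\le1-\sqrt{1-\delta},\qquad \sum_i|w_{ik}|^2\le\frac S{1-S}\quad\text{for all }k .
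\]
\end{lemma}

\begin{proof}
All row and column sums of $|G-I|$ equal $\delta$. Let $Z:=G^{1/2}-I=\sum_{j\ge1}\binom{1/2}j(G-I)^j$. The row and column sums of $|Z|$ are at most
\[
\sum_{j\ge1}\Bigl|\binom{1/2}j\Bigr|\delta^j=1-\sqrt{1-\delta}=:\beta .
\]
Since $g$ is a unit vector, $g_1=1-\gamma$ with $0\le\gamma\le\beta$. So the row and column sums of $|W|$ are at most $(\beta-\gamma)/(1-\gamma)\le\beta$. This gives the first bound.

The columns of $Z$ have squared norm $2\gamma$, and those of $G-I$ have squared norm at most $\delta\kappa$. As $Z=(I+G^{1/2})^{-1}(G-I)$ and $G\ge(1-\delta)I$, we get $2\gamma\le S$. Finally,
\[
\sum_i|w_{ik}|^2=(1-\gamma)^{-2}-1\le\frac{2\gamma}{1-2\gamma}\le\frac S{1-S}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
If $\delta\le3/10$ and $\delta\kappa\le1/25$, then $1-\sqrt{1-\delta}<1/6$ and $S<1/82$. By Lemma~\ref{lem:root}, Theorem~\ref{thm:entropy} applies with $\theta=1/6$ and $\eps=1/9$.

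In the other case, take $\theta:=1-\sqrt{1-\delta}$ and $\eps:=e^{-4/\sqrt{1-\delta}}$. These satisfy \eqref{eq:hyp}. We have $\kappa\le\eps^2\le1-\delta$, so
\[
\frac S{1-S}\le\frac{\delta\kappa}{1-\delta\kappa}\le\kappa\le\eps^2,
\]
and Theorem~\ref{thm:entropy} applies again. In both cases the square-root measurement is the unique optimal measurement. Each of its posterior distributions is a permutation of $P_g$, which gives the formula for $\Iacc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psk}]
The Gram matrix is circulant, and
\[
|G_{j0}|=e^{-2|\alpha|^2\sin^2(\pi j/M)}\le e^{-2r_j^2},\qquad r_j:=\frac{\sin(\pi j/M)}{\sin(\pi/M)} .
\]
So $\kappa\le e^{-2}$. We claim that $\delta\le2e^{-2}+e^{-4}<0.29$. For $M\le4$ this is immediate. For $M\ge5$, we have $r_2^2=4\cos^2(\pi/M)>2.6$, and $r_j^2\ge(2j/\pi)^2\ge j$ for $3\le j\le M/2$. The indices $j\ne\pm1$ therefore contribute at most $2(e^{-5.2}+\sum_{j\ge3}e^{-2j})<e^{-4}$, proving the claim. Hence $\delta\kappa<1/25$, and Theorem~\ref{thm:main} (2) applies. The eigenvalues of $G$ are $Me^{-|\alpha|^2}\sum_{n\equiv m}|\alpha|^{2n}/n!$, and Fourier inversion gives the stated formula.
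\end{proof}

\section{A complementary analysis of the threshold}\label{sec:threshold}

We now use the necessity part of Lemma~\ref{lem:criterion} to show where optimality stops. Let $g$ be a real even function on an abelian group of order $d$, with positive Fourier transform $\hat g(\chi)=\sum_xg(x)\overline{\chi(x)}$. Then
\[
G_{xy}=(g*g)(x-y)/\|g\|_2^2
\]
is the Gram matrix of a symmetric ensemble, and $(G^{1/2})_{xy}=g(x-y)/\|g\|_2$. Constant vectors are eigenvectors of the matrix $\Lambda$ of the square-root measurement. Testing \eqref{eq:entropy} on them shows that, if this measurement is optimal, then
\begin{equation}\label{eq:test}
\frac{2\sum_x\eta(g(x))}{\sum_xg(x)}+\log\|g\|_2^2\le\log d .
\end{equation}
Below, $\mathbf 1_0$ is the indicator function of the origin. We shall also use
\begin{equation}\label{eq:quasi}
\Bigl|\eta\Bigl(\sum_{j=1}^Nt_j\Bigr)-\sum_{j=1}^N\eta(t_j)\Bigr|\le C_N\sum_{j=1}^N|t_j|,
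\end{equation}
which holds because the left side is continuous and positively homogeneous of degree one.

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
Choose $a>0$ with $1+2a<\delta_0$, and write $\sqrt{1-x}=1-\sum_{j\ge1}c_jx^j$. The coefficients $c_j$ are positive and of order $j^{-3/2}$. So we can fix integers $r\ge2$ and $n$ with
\[
c_{r-1}(1+a)^{r-1}>r,\qquad n>(1+a)r .
\]
Let $q>n$ be prime. In $\F_q^r$, consider the $n$ lines spanned by $(1,t,\dots,t^{r-1})$, $1\le t\le n$. Any $r$ of them span the whole space. For $\emptyset\ne J\subset\{1,\dots,n\}$, let $\nu_J$ be the uniform probability distribution on the span of the lines in $J$. Let $\nu$ be the uniform distribution on $\F_q^r$, and put $\mu:=\frac1n\sum_t\nu_{\{t\}}$.

A nontrivial character $\chi$ is trivial on at most $r-1$ of the lines, so $0\le(1+a)\hat\mu(\chi)<1$. For $0\le\xi\le1$, define $g_\xi$ by
\[
\hat g_\xi(\chi)=\sqrt{1-(1+a)\hat\mu(\chi)}\quad(\chi\ne1),\qquad \hat g_\xi(1)=\xi .
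\]
Then $g_\xi*g_\xi=\mathbf 1_0-(1+a)\mu+(a+\xi^2)\nu$. Since $\mu,\nu\le1/q$ pointwise, for $\xi>0$ the corresponding ensemble has
\[
\delta\le\frac{1+2a+\xi^2}{1-(1+a)/q},\qquad\kappa=O(1/q).
\]
So $\delta\le\delta_0$ and $\kappa\le\kappa_0$ for large $q$ and small $\xi$.

Let $P_j(J)$ be the probability that $j$ independent uniform draws from $\{1,\dots,n\}$ have $J$ as their set of values. Then $\mu^{*j}=\sum_JP_j(J)\nu_J$, and $\nu_J=\nu$ when $|J|\ge r$. Expanding the square root gives
\[
g_0=\mathbf 1_0-\nu-\sum_{0<|J|<r}\beta_J(\nu_J-\nu),\qquad \beta_J:=\sum_{j\ge1}c_j(1+a)^jP_j(J).
\]
The numbers $\beta_J\ge0$ do not depend on $q$, and they are finite because $P_j(J)\le(r/n)^j$. The term $j=r-1$ alone shows that $\sum_{0<|J|<r}\beta_J>r$. For real $\beta$ and $|J|\le r$, we have $\sum_x\eta(\beta\nu_J(x))=\beta|J|\log q+\eta(\beta)$. Hence, by \eqref{eq:quasi},
\[
\sum_x\eta(g_0(x))=\Bigl(\sum_{0<|J|<r}\beta_J(r-|J|)-r\Bigr)\log q+O(1)\qquad(q\to\infty).
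\]
This is positive for large $q$. Fix such a $q$ and let $\xi\downarrow0$. Since $\sum_xg_\xi(x)=\xi$, the left side of \eqref{eq:test} tends to $+\infty$. So the square-root measurement is not optimal for small $\xi>0$.
\end{proof}

Finally, $\delta$ cannot be replaced by $\|G-I\|$ in Theorem~\ref{thm:main} (2), however small the constant. On $\F_3^n\times\F_3^n$, take
\[
f(x,y):=2\cdot3^{-n}\cos\frac{2\pi\,x\cdot y}3,\qquad g:=\mathbf 1_0-cf,\qquad 0<c<\tfrac12 .
\]
The Fourier transform of $f$ takes only the values $2$ and $-1$, and $\sum f=2$. So $\|G-I\|=O(c)$ as $c\to0$, uniformly in $n$, while $\kappa\to0$ as $n\to\infty$. The function $3^nf$ equals $2$ on at least a third of the group and $-1$ elsewhere. For fixed $c$ this gives
\[
\sum_{x,y}\eta(g(x,y))\ge\frac{2c\log2}3\,3^n-O(n).
\]
Since $\log d=n\log9$, the inequality \eqref{eq:test} fails for large $n$.

We do not know whether, for ensembles without symmetry and with small individual overlaps, Conjecture~\ref{conj} holds up to the threshold $\delta=1$.

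\end{document}
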